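# Complementing Büchi automata of restricted ambiguity: from 4ⁿ to 2ⁿ, and when 4ⁿ is necessary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Li, Turrini, Vardi and Zhang complement finitely ambiguous Büchi automata with $O(4^n)$ states and ask whether this is optimal. We reduce the bound to $O(n^k2^n)$ for every fixed degree of ambiguity $k$, and to $2^{n+o(n)}$ whenever $k=o(n)$. For unrestricted degree we answer their question: the worst case is $(3/4+o(1))4^n$. The same asymptotic holds for the larger class of countably ambiguous automata. Our lower-bound method also closes the quadratic gap between the bounds of Yan and Schewe for general Büchi automata.

## 1. Introduction

Throughout, "automaton" means a nondeterministic Büchi automaton with accepting states, and $n$ is its number of states. A *complement* of $A$ is an automaton for $\Sigma^\omega\setminus L(A)$. Automata need not be complete. Completing one adds a single rejecting state.

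An automaton is *$k$-ambiguous*, *finitely ambiguous* or *countably ambiguous* if every word has, respectively, at most $k$, finitely many or at most countably many accepting runs. *Unambiguous* means 1-ambiguous.

An automaton is *reverse deterministic* if each state has at most one predecessor per letter. It is then $n$-ambiguous, since runs that differ once never meet again. It is *limit deterministic* if it is deterministic on all states reachable from accepting states. It is then countably ambiguous, since an accepting run is determined by a finite prefix.

### Best previous results

- For finitely ambiguous automata, Rabinovich [9] constructed an unambiguous complement with $2\cdot5^n$ states. Li, Vardi and Zhang [7] and Feng et al. [3] constructed a complement with $O(4^n)$ states, precisely $2^n+4^n$ in [3]. We know of no better bound even for unambiguous automata. Whether $4^n$ is also a lower bound is left open in [3].
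- The bound $O(4^n)$ holds for limit deterministic automata [1]. It also holds for *elevator* automata [4], whose strongly connected components (SCCs) are each deterministic or inherently weak. We know of no matching lower bound for either class.
- Call $f:\{1,\dots,n\}\to\mathbb N$ *tight* if its maximum is odd and it attains every smaller odd value. Let $\mathrm{tight}(n)$ be the number of such functions. For general automata the worst case is $\Omega(\mathrm{tight}(n-1))$ by Yan [12] and $O(\mathrm{tight}(n+1))$ by Schewe [11]. These bounds differ by a factor of order $n^2$.

### New results

**Theorem 1.** Let $A$ be $k$-ambiguous.

(a) $A$ has a complement with at most $\left(1+\binom{2n+k}{k}\right)2^n$ states. For $k=1$, $(3n+4)2^{n-1}$ states suffice.

(b) $A$ has a complement with at most $2^n+\sum_{i\le k}\binom ni3^{n-i}$ states.

Bound (a) is $O(n^k2^n)$ for fixed $k$ and $2^{n+o(n)}$ for $k=o(n)$. The sum in (b) equals $4^n\Pr[\mathrm{Bin}(n,1/4)\le k]$. So (b) never exceeds the bound of [3], and is exponentially smaller for $k\le(1/4-\varepsilon)n$. At $k=n$, no exponential improvement is possible:

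**Theorem 2.**

(a) For each $n\ge2$ there is a reverse deterministic automaton all of whose complements have at least $3\cdot4^{n-1}-7\cdot3^{n-1}$ states.

(b) Over a two-letter alphabet, there are automata that are both reverse deterministic and limit deterministic and whose complements need $\Omega(4^n)$ states.

**Theorem 3.**

(a) Every countably ambiguous automaton has a complement with at most $3\cdot4^{n-1}+2^n$ states.

(b) Every finitely ambiguous automaton has an unambiguous complement with at most $2\cdot4^n$ states.

Thus the worst case is $3\cdot4^{n-1}+O(3^n)$ for reverse deterministic, finitely ambiguous and countably ambiguous automata alike. The bounds of [1], [4] and Theorem 3(b) are optimal up to constant factors.

**Theorem 4.** For general automata, the worst-case size of a smallest complement is
$$\Theta(\mathrm{tight}(n+1))=\Theta\big((n+1)!/(\ln\varphi)^n\big),\qquad \varphi=(1+\sqrt5)/2 .$$

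## 2. Preliminaries

Write $A=(Q,I,\delta,F)$. For an infinite word $w$, put $w[s,t)=w_s\cdots w_{t-1}$ and $N_t=\delta(I,w[0,t))$. A *loop* at $q$ is a path from $q$ to $q$. It is *accepting* if it is nonempty and visits $F$.

A *ray* on $w$ is an infinite path $\rho_s\rho_{s+1}\cdots$ labelled $w_sw_{s+1}\cdots$. It may start at any time $s$ and in any state, reachable or not. It is accepting if it visits $F$ infinitely often. Two rays $\rho,\rho'$ are *eventually disjoint* if $\rho_t\ne\rho'_t$ for all large $t$. A family of pairwise eventually disjoint rays has at most $n$ members.

We use the breakpoint construction of Miyano and Hayashi [8]. Given sets $K_t\subseteq Q$ for $t\ge T$, put $B_T=\emptyset$ and
$$B_{t+1}=\begin{cases}\delta(B_t,w_t)\cap K_{t+1}&\text{if }B_t\neq\emptyset,\\ K_{t+1}&\text{if }B_t=\emptyset.\end{cases}\tag{1}$$

**Lemma 5.** $B_t$ is empty infinitely often if and only if no ray satisfies $\rho_t\in K_t$ for all large $t$.

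*Proof.* Such a ray enters $B$ after any sufficiently late time at which $B$ is empty, and never leaves. Conversely, suppose $B_t\ne\emptyset$ for all $t\ge s$. Then each element of $B_{t+1}$ has a predecessor in $B_t$ for $t\ge s$, and König's lemma gives such a ray. ∎

A family of sets *shatters* $D$ if every subset of $D$ is the intersection of $D$ with a member of the family. The Sauer–Shelah lemma [10] states that a family of subsets of $V$ that shatters no set of size $d+1$ has at most $\sum_{i\le d}\binom{|V|}{i}$ members.

## 3. Proof of Theorem 1

The complement guesses additional rays, possibly unreachable ones, until the ambiguity bound leaves no room for more. It can then forget the reachable set. The ambiguity bound also limits the number of configurations that remain.

### Feasible multisets

Let $\mathrm{acc}(q,w)$ be the number of accepting runs on $w$ starting from $q$. A multiset $x\in\mathbb N^Q$ is *feasible* if
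$$\sum_q x(q)\,\mathrm{acc}(q,w)\le k\qquad\text{for every }w\in\Sigma^\omega .$$
Sets and single states are regarded as multisets. The sign $+$ adds multiplicities, while $\cup$ is ordinary union of sets. The set $I$ is feasible.

For a letter $\sigma$, define $(x\sigma)(q)=\sum_{p:\,q\in\delta(p,\sigma)}x(p)$, and extend this to $xu$ for finite words $u$. Since $\mathrm{acc}(p,\sigma w)=\sum_{q\in\delta(p,\sigma)}\mathrm{acc}(q,w)$,
$$x\text{ feasible and }x'\le xu\quad\Longrightarrow\quad x'\text{ feasible}.\tag{2}$$

Say that $x$ *moves to* $x'$ on $\sigma$ if their elements, counted with multiplicity, can be matched bijectively along $\sigma$-transitions. This implies $x'\le x\sigma$.

Write $\mathrm{Loop}(x;y)$ if some single word labels a loop at every state of $x$ and an accepting loop at every state of $y$. Feasibility and Loop are decidable, by emptiness and reachability tests in products of copies of $A$.

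**Lemma 6.** Given finitely many rays on $w$, for all large $t$ there is a word that labels a loop at the time-$t$ state of each ray. These loops are accepting for the accepting rays.

*Proof.* For large $t$, the tuple of states at time $t$ recurs infinitely often. Take $w[t,t')$, where $t'$ is a recurrence so late that every accepting ray has visited $F$ in between. ∎

### The construction for (a)

Let $R\subseteq Q\setminus F$, and let $g$ be a multiset of size at most $k$. Call $(R,g)$ *admissible* if $R+g$ is feasible and $\mathrm{Loop}(R;g)$ holds. Put
$$K(R,g)=\{q\notin R:\ R+g+q\text{ is feasible and }\mathrm{Loop}(R+g;\,q)\}.$$

The states of the automaton $C$ are the subsets $N\subseteq Q$ and the triples $(R,g,B)$ with $(R,g)$ admissible and $B\subseteq K(R,g)$. The initial state is $I$. The accepting states are the triples with $B=\emptyset$. The $\sigma$-transitions between these states are:

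1. $N\to\delta(N,\sigma)$.
2. $N\to(R,g,\emptyset)$, if $(\delta(N,\sigma)\cup R)+g$ is feasible.
3. $(R,g,B)\to(R',g',B')$, if $R$ moves to $R'$, $g$ moves to $g'$, and $B'$ is given by (1) with $K_{t+1}=K(R',g')$.

### Words accepted by $C$ are rejected by $A$

Suppose an accepting run of $C$ on $w$ takes transition 2 and is in $(R_t,g_t,B_t)$ exactly for $t\ge T$. The matchings decompose $(R_t)$ and $(g_t)$ into rays, and the rays of $(R_t)$ avoid $F$. Suppose that $A$ also has an accepting run $\pi$ on $w$.

First, $\pi_t\notin R_t$ for all large $t$. Otherwise $\pi$ meets one ray of $(R_t)$ infinitely often. Follow that ray from time $T$ to a meeting point, and then follow $\pi$. This gives accepting runs from one state of $R_T$ whose first visits to $F$ are arbitrarily late. There are therefore infinitely many of them, contradicting the feasibility of $R_T$.

So for large $t$ the multiset $R_t+\pi_t$ has no repeated element. Each of its elements is reached from $N_T\cup R_T$ by $w[T,t)$. Hence
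$$R_t+g_t+\pi_t\le\big((N_T\cup R_T)+g_T\big)\,w[T,t).$$
The left side is feasible, by (2) and the condition on transition 2. Lemma 6 gives $\mathrm{Loop}(R_t+g_t;\pi_t)$ for large $t$. Thus $\pi_t\in K(R_t,g_t)$ for all large $t$, contradicting Lemma 5.

### Words rejected by $A$ are accepted by $C$

Let $w\notin L(A)$. Consider a finite list $\mathcal R$ of pairwise eventually disjoint nonaccepting rays, and a finite list $\mathcal G$ of accepting rays, with repetitions allowed in $\mathcal G$. Let $R_t$ be the set of time-$t$ states of $\mathcal R$, and $g_t$ the multiset of time-$t$ states of $\mathcal G$.

Call $(\mathcal R,\mathcal G)$ a *system* if
$$X_t=(N_t\cup R_t)+g_t$$
is feasible at some time $t$ at which all the rays are defined. Since $X_{t+1}\le X_tw_t$, it is then feasible at all later times.

The two empty lists form a system. Every system has $|\mathcal R|\le n$. It also has $|\mathcal G|\le k$, because each member of $\mathcal G$ contributes an accepting run on the same suffix of $w$. Choose a system maximizing $|\mathcal R|+|\mathcal G|$.

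Using Lemma 6, choose $T\ge1$ such that for all $t\ge T$ the rays of $\mathcal R$ occupy distinct states, $X_t$ is feasible, and $(R_t,g_t)$ is admissible. Then $C$ has a run that is in $(R_t,g_t,B_t)$ for $t\ge T$.

Suppose this run is rejecting. By Lemma 5 there are $s\ge T$ and a ray $\rho$ with $\rho_t\in K(R_t,g_t)$ for all $t\ge s$. We claim that
$$N_t\subseteq\delta(R_s,w[s,t))\quad\text{for some }t>s.\tag{3}$$
If not, then for every $t>s$ some path from $I$ labelled $w[0,t)$ avoids $R_j$ at every time $j\in[s,t]$. König's lemma gives a run on $w$ that avoids $R_j$ for all $j\ge s$. This run is nonaccepting, because $w\notin L(A)$. Adding it to $\mathcal R$ leaves $X_t$ unchanged, contradicting maximality.

For $t$ as in (3) we have $N_t\cup R_t\le R_s\,w[s,t)$, so
$$X_t+\rho_t\le(R_s+g_s+\rho_s)\,w[s,t).$$
As $\rho_s\in K(R_s,g_s)$, it follows from (2) that $X_t+\rho_t$ is feasible. If $\rho$ is accepting, add it to $\mathcal G$. Otherwise add it to $\mathcal R$, which is allowed because $K(R,g)$ is disjoint from $R$. Either way we obtain a larger system, a contradiction.

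### Counting the states

As in Indzhev and Kiefer's work on finite words [5], we count the ways to split a fixed set. Fix $g$ of size $j\le k$ and $V\subseteq Q$, and let
$$\mathcal F=\{R\subseteq V:\ (R,g,V\setminus R)\text{ is a state of }C\}.$$
Suppose $\mathcal F$ shatters a set $D$ of size $k-j+1$.

Some $R\in\mathcal F$ contains $D$. By admissibility, $D+g$ is feasible, and some word $u_0$ labels loops on $D$ and accepting loops on $g$.

For each $q\in D$, some $R\in\mathcal F$ has $R\cap D=D\setminus\{q\}$. Then $q\in V\setminus R\subseteq K(R,g)$. So some word $u_q$ labels loops on all of $D+g$, with an accepting loop at $q$.

The word $(u_0\prod_{q\in D}u_q)^\omega$ is accepted from each of the $k+1$ elements of $D+g$. This contradicts feasibility.

By the Sauer–Shelah lemma, $|\mathcal F|\le\sum_{i\le k-j}\binom{|V|}i$. Summing over $V$ and $g$, the number of triples is at most
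$$\sum_{i+j\le k}\binom{n+j-1}{j}\binom ni2^{n-i}\le\binom{2n+k}{k}2^n .$$
The inequality holds because $\binom{2n+k}{k}$ counts the pairs of multisets on $Q$ of total size at most $k$. For $k=1$ the sum is $(3n+2)2^{n-1}$. Adding the $2^n$ subsets proves (a).

### Part (b)

Keep the reachable set and take $g=0$. The second-phase states are now the triples $(N,R,B)$ with $N$ feasible, $R\subseteq N\setminus F$ and $B\subseteq N\cap K(R,0)$. The component $N$ follows the subset construction throughout. On entering the second phase, $R$ is guessed and $B=\emptyset$. Afterwards $R$ moves as before, and $B$ follows (1) with $K_t=N_t\cap K(R_t,0)$.

The proof that accepted words lie outside $L(A)$ is unchanged, since $\pi_t\in N_t$.

If $w\notin L(A)$, let $R_t$ follow a largest family of pairwise eventually disjoint runs, starting at a time after which they are disjoint and avoid $F$. A ray that eventually stays in $N_t\setminus R_t$ would yield a further run for this family. So there is no such ray, and Lemma 5 gives acceptance.

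The shattering argument bounds the number of triples by
$$\sum_{V\subseteq N\subseteq Q}\ \sum_{i\le k}\binom{|V|}i=\sum_{i\le k}\binom ni3^{n-i}.\qquad∎$$

## 4. Proof of Theorem 2

Boker, Kupferman and Rosenberg [2] showed that the cost of breakpoints is unavoidable in alternation removal. We prove an analogous statement here. The use of relations as letters follows Yan [12].

### Heights

Let $C$ be any complement of $A$. Consider the reachable part of the synchronous product, with vertices $(c,q)$.

Call an SCC of the product *red* if it has a cycle through some $(c,q)$ with $q\in F$. Call it *blue* if it has a cycle through some $(c,q)$ with $c$ accepting. No SCC is both red and blue, since $L(A)\cap L(C)=\emptyset$.

Give the SCCs distinct natural numbers that do not increase along edges. The *height* $h(c,q)$ is the number of the SCC containing $(c,q)$. Then:

> **(∗)** A path that starts in a red SCC and visits an accepting state of $C$ ends at a strictly smaller height.

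For $W\subseteq Q$, the *type of $c$ on $W$* is the following partition $(S,E,U)$ of $W$:

- $U$ consists of the $q$ for which $(c,q)$ is unreachable;
- $E$ consists of the $q$ for which $(c,q)$ lies in a red SCC;
- $S$ consists of the remaining states.

Each state of $C$ has exactly one type on $W$.

**Lemma 7.** Let $(S,E,U)$ partition $W$, with $m=|E|\ge2$. Suppose there are finite words $x$, $y$, $p_\tau$ (for each permutation $\tau$ of $E$) and $r_e$ (for each $e\in E$) such that:

1. $p_\tau$ labels a path from $e$ to $\tau(e)$ for each $e\in E$, and a loop at each state of $S\cup U$.
2. $y$ labels a loop at each state of $W$, and these loops are accepting on $E\cup U$.
3. $r_e$ labels a loop at each state of $W\setminus\{e\}$.
4. Put $z=y\prod_\tau(p_\tau p_{\tau^{-1}})$. For every $M\ge1$, $A$ rejects
$$w^{(M)}=x\Big(\prod_{e\in E}z^Mr_e\Big)^\omega ,$$
and all states of $S\cup E$ are reachable at the start of every block $z^M$.

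Then at least $2^m-2$ states of $C$ have type $(S,E,U)$ on $W$.

*Proof.* Let $M$ be the number of states of $C$, and let $\gamma$ be an accepting run of $C$ on $w^{(M)}$. In the $i$-th block $z^M$, some state $c_i$ occurs at two of the $M+1$ boundaries of the copies of $z$. Let $t_i$ be the earlier of these two times. In the copy of $z$ starting at $t_i$, let $c_{i,\tau}$ be the state of $\gamma$ between the two factors of $p_\tau p_{\tau^{-1}}$.

*Step 1: for large $i$, every $c_{i,\tau}$ has type $(S,E,U)$.*

- Let $q\in U$. The remaining suffix is accepted by $A$ from $q$ and by $C$ from $c_{i,\tau}$. So $(c_{i,\tau},q)$ is unreachable.
- Let $q\in S$. After $x$, pair $\gamma$ with the loops at $q$. This infinite path in the product eventually stays in a blue SCC. For large $i$, that SCC contains $(c_{i,\tau},q)$.
- Let $e\in E$. The pair $(c_i,e)$ is reachable. The cycle of $\gamma$ at $c_i$ gives a cycle in the product through $(c_i,e)$ and $(c_{i,\tau},\tau(e))$ that visits $F$. So these two pairs lie in the same red SCC.

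The last point also gives
$$h(c_{i,\tau},\tau(e))=h(c_i,e).\tag{4}$$

*Step 2: every gap occurs.* Let $a_{i,1}\le\dots\le a_{i,m}$ be the sorted list of the heights $h(c_i,e)$ for $e\in E$. Say that the list has a *gap at $j$* if $a_{i,j}<a_{i,j+1}$. Let $\varepsilon_i=1$ if $\gamma$ visits an accepting state during $[t_i,t_{i+1}]$, and $\varepsilon_i=0$ otherwise.

Between $t_i$ and $t_{i+1}$ the input consists of copies of $z$ and a single $r_e$. For each $e'\ne e$ there is therefore a path along $\gamma$ from $(c_i,e')$ to $(c_{i+1},e')$. By (∗), $h(c_{i+1},e')\le h(c_i,e')-\varepsilon_i$. At least $j$ of the $j+1$ lowest elements of $E$ differ from $e$, so
$$a_{i+1,j}\le a_{i,j+1}-\varepsilon_i\qquad(1\le j<m).$$

If a gap at $j$ occurred only finitely often, then $a_{i+1,j}\le a_{i,j}-\varepsilon_i$ for all large $i$. This is impossible, since $\varepsilon_i=1$ infinitely often.

*Step 3: counting.* Take a sorted list that occurs for some large $i$. By (4), each of its arrangements as a function $E\to\mathbb N$ equals $h(c,\cdot)|_E$ for some state $c$ of type $(S,E,U)$.

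Suppose the list has gap set $J\ne\emptyset$, and let $j\in J$. There are $\binom mj$ ways to place the $j$ smallest entries. Each further gap multiplies the number of arrangements by at least two. So the number of arrangements is at least
$$2^{|J|-1}\max_{j\in J}\binom mj\ \ge\ \sum_{j\in J}\binom mj .$$

Different sorted lists have no arrangement in common. By Step 2, their gap sets cover $\{1,\dots,m-1\}$. This gives at least $\sum_{j=1}^{m-1}\binom mj=2^m-2$ states. ∎

The bound $2^{|E|}-2$ holds trivially when $|E|\le1$.

### Part (a)

Let $Q=W=\{1,\dots,n\}$, $I=\{1\}$ and $F=\{n\}$. The letters are the relations $\sigma\subseteq Q^2$ in which each state has at most one predecessor. The $\sigma$-transitions are the pairs in $\sigma$. This automaton is reverse deterministic.

Take a partition $(S,E,U)$ with $S\ne\emptyset$, $n\notin S$ and $|E|\ge2$. Fix $s\in S$. Let $\theta_q$ be the transposition of $q$ and $n$, with $\theta_n$ the identity. Define:

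- $x=\{1\}\times(S\cup E)$;
- $p_\tau=\tau$, extended by the identity outside $E$;
- $y=\prod_{q\in E\cup U}\theta_q\theta_q$;
- $r_e=\{(q,q):q\ne e\}\cup\{(s,e)\}$.

Conditions 1–3 are immediate. The word $z$ labels only loops, and the reachable set at the start of each block is $S\cup E$. A run that is in $e\in E$ at the start of a block dies at the next $r_e$. A run that is in $S$ at the start of every block never leaves $S$ after $x$, so it is rejecting. Thus condition 4 holds.

The sum of $2^{|E|}$ over all partitions with $n\notin S$ is $3\cdot4^{n-1}$. Those with $S=\emptyset$ contribute $3^n$. There are $2\cdot3^{n-1}$ partitions with $n\notin S$. So $C$ has at least
$$3\cdot4^{n-1}-3^n-4\cdot3^{n-1}=3\cdot4^{n-1}-7\cdot3^{n-1}$$
states.

### Part (b)

Let $d\ge3$ be odd, and put $\ell=d+2$. The states are an initial state $\iota$, an accepting state $f$, and the *positions* $\mathbb Z_\ell$. Let $W=\{1,\dots,d\}$, and let $\beta$ be the cycle $(2\ 3\ \cdots\ d)$. The transitions are:

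- on $a$: $\iota\to\iota$, $\iota\to f$, and $i\to i+1$ for every position $i$;
- on $b$: $\iota\to\iota$, $0\to f$, $f\to0$, and $i\to\beta(i)$ for every position $i\ne0$.

Note that $f$ has no $a$-successor. The automaton has $d+4$ states and is both reverse deterministic and limit deterministic.

The words $b$ and $aba^{\ell-1}$ permute $W$ as $(2\ \cdots\ d)$ and $(1\ \cdots\ d-1)$, along paths that avoid $f$. These two cycles generate a 2-transitive group. They differ at exactly three points, so the group contains a 3-cycle. By Jordan's theorem, a primitive group containing a 3-cycle contains the alternating group. Both generators are odd, so the group is $\mathrm{Sym}(W)$.

Hence every permutation of $W$ is realized by a word, along paths that avoid $f$. By reverse determinism, no other path with that label ends in $W$. We use these words as the $p_\tau$.

For $1\le q\le\ell$, where $\ell$ denotes position $0$, put
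$$y_q=a^{2\ell-q}\,b^{d-1}a^q,\qquad r_q=a^{2\ell-q}\,b\,a^\ell\,b^{d-2}a^q .$$
Since $\beta$ has the even order $d-1$, these words act as follows.

- The word $y_q$ labels a loop at every position, which visits $f$ only for position $q$. From $\iota$ it reaches no position.
- The word $r_q$ labels an $f$-free loop at every position other than $q$. It labels no path from $q$ or from $f$. From $\iota$ it reaches position $q$ and no other position.

For a partition $(S,E,U)$ of $W$, take
$$x=\prod_{q\in S\cup E}r_q,\qquad y=r_{d+1}\,r_\ell\prod_{q\in E\cup U}y_q .$$
Conditions 1–3 hold. At the start of each block, the reachable states in $W$ are exactly $S\cup E$.

Consider a run that has left $\iota$ by the start of some block. If it is then in $f$, $0$ or $d+1$, it dies during $y$. If it is in $e\in E$, it dies at the next $r_e$. If it is in $S$, it never visits $f$ again. So condition 4 holds.

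Summing $2^{|E|}-2$ over all partitions of $W$ gives $4^d-2\cdot3^d$. For $n\ge7$, choose the odd $d\in\{n-4,n-5\}$ and add an isolated state if necessary. ∎

## 5. Proof of Theorem 3

### Part (a)

The construction is essentially the one used for deterministic components in [3, 4]. What is new is its correctness under countable ambiguity. We may assume $F\ne\emptyset$, as otherwise a one-state complement exists.

Let $\delta_0$ consist of the transitions of $A$ that stay within an SCC. After an initial subset phase, the complement uses triples $(N,S,B)$ with $S\subseteq N\setminus F$ and $B\subseteq N\setminus S$. At a guessed time $T\ge1$ it enters $(N_T,N_T\setminus F,\emptyset)$. From then on:

- $N$ follows the subset construction;
- $S_{t+1}=\delta_0(S_t,w_t)\setminus F$;
- $B$ follows (1) with $K_t=N_t\setminus S_t$.

The triples with $B=\emptyset$ are accepting. There are $3^{|F|}4^{n-|F|}\le3\cdot4^{n-1}$ triples.

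Let $w\notin L(A)$. Take a largest family of pairwise eventually disjoint runs. Choose $T$ such that from time $T$ on, each of them avoids $F$ and stays in one SCC. These runs lie in $S_t$ for all $t\ge T$. A ray that eventually stays in $N_t\setminus S_t$ would enlarge the family. So Lemma 5 gives acceptance.

Conversely, suppose the complement accepts $w$ and $A$ has an accepting run $\pi$ on $w$. By Lemma 5, $\pi_t\in S_t$ for infinitely many $t$. For each such $t$ there is an $F$-free path labelled $w[T,t)$, within one SCC, from some $p\in S_T$ to $\pi_t$.

One state $p$ serves infinitely many of these times. Choose two of them, $t<t'$, between which $\pi$ visits $F$. There are now two paths from $p$ to $\pi_{t'}$ labelled $w[T,t')$. One is $F$-free. The other goes to $\pi_t$ and then follows $\pi$ through $F$.

Append to both the same path from $\pi_{t'}$ back to $p$. This gives two distinct loops at $p$ with the same label $u$, at least one of them accepting. Then $w[0,T)u^\omega$ has uncountably many accepting runs, a contradiction.

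### Part (b)

As in [3, 9], fix an order on $Q$ and give each $q\in N_{t+1}$ its least $w_t$-predecessor in $N_t$ as its *parent*. This defines a forest with at most $n$ infinite branches.

If $\pi$ is an accepting run, then for all large $t$, $\pi_t$ is the only predecessor of $\pi_{t+1}$ in $N_t$. Otherwise infinitely many distinct runs would merge into $\pi$, and all would be accepting. So $A$ accepts $w$ exactly when the forest has an accepting branch. Let $P_t\subseteq N_t$ consist of the states on infinite branches. Then $w\notin L(A)$ if and only if $P_t\cap F=\emptyset$ for all large $t$.

Following the idea of Kähler and Wilke [6], the complement guesses $P_t$. Its states are $(N,P,B,b)$ with $P\subseteq N$, $B\subseteq N\setminus P$ and $b\in\{0,1\}$, where $b=1$ requires $P\cap F=\emptyset$. There are at most $2\cdot4^n$ of them. The initial states have $N=I$ and $B=\emptyset$. The accepting states have $b=1$ and $B=\emptyset$. A $\sigma$-transition to $(N',P',B',b')$ requires:

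- $N'=\delta(N,\sigma)$, and $P$ is exactly the set of parents of $P'$;
- $B'$ is the set of children of $B$ if $B\ne\emptyset$, and $B'=N'\setminus P'$ otherwise;
- $b'\ge b$, with $b'>b$ only if $P\cap F\ne\emptyset$.

Consider an accepting run. Every vertex in $P$ has a child in $P'$, so it lies on an infinite branch. The descendants of any other vertex stay outside $P$, and the breakpoint shows that there are finitely many of them. So the guessed sets are exactly the $P_t$.

The bit must switch immediately after the last time at which $P_t$ meets $F$, or start at 1 if there is no such time. Hence $w\notin L(A)$, and the accepting run is unique. Conversely, for $w\notin L(A)$ these choices give an accepting run. ∎

## 6. Proof of Theorem 4

The upper bound $O(\mathrm{tight}(n+1))$ is Schewe's theorem [11]. For the lower bound, let $Q=I=\{1,\dots,n\}$ and $F=\{n\}$, with all relations on $Q$ as letters. Let $C$ be a complement with $M$ states. Define colours, heights and $\theta_q$ as in Section 4.

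Fix a tight function $f$ with $f(n)$ even. Call $q$ odd or even according to the parity of $f(q)$. Let $E_1,\dots,E_\nu$ be the nonempty level sets of $f$ with even value, where $\nu=\nu(f)$. We find $\nu$ distinct states of $C$, from each of which $f$ can be recovered.

**The word.** Write $\mathrm{id}_X$ for the identity relation on $X$. Define the letters
$$\begin{aligned}
\Delta&=\{(p,q):p=q,\text{ or }f(p)>f(q),\text{ or }f(p)=f(q)\text{ is odd}\},\\
\mathrm{in}_i&=\mathrm{id}_{Q\setminus\{n\}}\cup\big(f^{-1}(i)\times\{n\}\big),\\
\mathrm{out}_i&=\mathrm{id}_{Q\setminus\{n\}}\cup\big(\{n\}\times f^{-1}(i-2)\big),
\end{aligned}$$
where $i$ ranges over the odd numbers with $3\le i\le\max f$. Pick $e_j\in E_j$, and put
$$y=\prod_{q\text{ even}}\theta_q\theta_q,\qquad
r_j=\Delta\ \mathrm{id}_{Q\setminus E_j}\ \theta_{e_j}\Big(\prod_i\mathrm{in}_i\,\mathrm{out}_i\Big)\theta_{e_j}\ \Delta .$$

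The part of $r_j$ between the two copies of $\Delta$ kills $E_j$ and labels a loop at every other state. Its only other paths lead from an odd state, through $n$, to an odd state of smaller value. This gives three properties.

(i) The word $y$ labels a loop at every state, accepting at the even states. The word $r_j$ labels a loop at every state outside $E_j$.

(ii) If $f(p)\ge f(q)$ and at least one of $p,q$ is odd, then $r_j$ labels a path from $p$ to $q$. If both are odd and $f(p)>f(q)$, this path can be chosen to visit $F$.

(iii) Every path from $p$ to $q$ labelled $y$ or $r_j$ has $f(p)\ge f(q)$. The inequality is strict if $p$ is odd and the path visits $F$. It is also strict if the label is $r_j$ and $p\in E_j$.

Let $w=(y^Mr_1\cdots y^Mr_\nu)^\omega$. By (iii), along any run the value of $f$ at the boundaries of these factors stabilizes. The limit is odd, and the run then avoids $F$. So $A$ rejects $w$. By (i) and (ii), every state is reachable at every such boundary.

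Fix an accepting run $\gamma$ of $C$ on $w$. As in Lemma 7, choose a state $c_i$ that repeats at boundaries within the $i$-th block $y^M$.

**For large $i$, the state $c_i$ determines $f$.** For even $q$, the pair $(c_i,q)$ lies in a red SCC. For odd $q$, pairing $\gamma$ with the loops at $q$ shows that $(c_i,q)$ lies in one fixed blue SCC for all large $i$.

Let $f(p)\ge f(q)$, with at least one of $p,q$ odd. By (ii) there are paths from $(c_i,p)$ to $(c_{i+1},q)$ and from $(c_{i-1},p)$ to $(c_i,q)$. The height of an odd state does not depend on large $i$, so $h(c_i,p)\ge h(c_i,q)$.

This inequality is strict if $f(p)>f(q)$. Indeed, either the two SCCs have different colours, or both are blue and the connecting path can be chosen to visit $F$.

The colours at $c_i$ therefore identify the odd states. Their distinct heights, in increasing order, correspond to the values $1,3,5,\dots$. The value of an even state is determined by the position of its height among these.

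**There are at least $\nu$ such states.** Let $\mu_i\in\mathbb N^\nu$ have $j$-th coordinate $\min_{q\in E_j}h(c_i,q)$. Suppose $r_j$ is read between $c_i$ and $c_{i+1}$. By (i), no coordinate other than the $j$-th increases. By (∗), all those other coordinates strictly decrease if $\gamma$ visits an accepting state in between.

Form the directed graph with edges $\mu_i\to\mu_{i+1}$ for large $i$. Choose an edge $\mu\to\mu'$ that is traversed infinitely often with an accepting visit. There is a path from $\mu'$ back to $\mu$. Any such path must increase at least $\nu-1$ coordinates, and each edge increases at most one. So a shortest such path has at least $\nu$ distinct vertices. Since $\mu_i$ depends only on $c_i$, there are at least $\nu$ distinct states $c_i$ with $i$ large.

**Counting.** We have shown that $M\ge\sum_f\nu(f)$, where $f$ ranges over the tight functions with $f(n)$ even.

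A tight function is a sequence of blocks, each consisting of a possibly empty even level and a nonempty odd level. A block has exponential generating function $P(x)=e^x(e^x-1)$. Hence
$$\mathrm{tight}(n)=n!\,[x^n]\frac1{1-P}.$$

Choose a tight function on $\{1,\dots,n-1\}$, mark a block whose even level is nonempty, and insert $n$ into the even level of a later block. Different choices give different pairs consisting of a function $f$ and a nonempty even level of $f$. So
$$\sum_f\nu(f)\ \ge\ (n-1)!\,[x^{n-1}]\frac{(e^x-1)^2P}{(1-P)^3}.$$

The zeros of $1-P$ are the solutions of $e^x\in\{\varphi,-1/\varphi\}$. They are simple, and $\lambda=\ln\varphi$ is the only one of least modulus. The two generating functions thus have a unique dominant pole at $\lambda$, of order one and three respectively. Therefore $\mathrm{tight}(n)=\Theta(n!\,\lambda^{-n})$, and
$$M=\Omega\big((n-1)!\,n^2\lambda^{-n}\big)=\Omega(\mathrm{tight}(n+1)).\qquad∎$$

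## 7. What remains open

We do not know whether the base 2 in Theorem 1(a) is optimal for fixed $k$. Theorems 1(b) and 2(a) place the degree of ambiguity at which the base reaches 4 between $(1/4-o(1))n$ and $n$, but do not locate it exactly.
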